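# Absence of infinite-randomness criticality at the superfluid-Mott glass transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generic superfluid-Mott glass transition of the site-diluted two-dimensional quantum rotor model with particle-hole symmetry. Monte Carlo simulations [Phys. Rev. B 94, 134501 (2016)] indicate that its critical behavior is conventional rather than of infinite-randomness type. We prove this from the insulating side, for every dilution below the percolation threshold and without scaling assumptions. The average susceptibility, the average correlation length $\xi$ and the typical correlation length all diverge at the same point. The correlation time lies between $\xi$ and $\xi^2$ up to logarithms, so $1\le z\le2$. The typical and average lengths have the same exponent, with $\nu\ge1$ when the dilution is tuned. The tunneling exponent of the typical critical correlations is zero.

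## I. Introduction

Interacting bosons in a random environment undergo zero-temperature transitions between superfluid and insulating states [1]. If the disorder respects particle-hole symmetry, the insulator next to the superfluid is the gapless, incompressible Mott glass [2,3].

In two dimensions, what is known about this transition comes from numerics and expansions. Vojta, Crewse, Puschmann, Arovas and Kiselev [4] simulated the diluted rotor model and found $z=1.52(3)$ and $\nu=1.16(5)$. These values refine Ref. [5] and differ in part from Refs. [6,7]. Later work examined the stiffness and the compressibility [8], and a large-$N$ expansion gave $z\approx1.5$ and $\nu=1$ [9].

The central conclusion of Ref. [4] is that the critical point is conventional. The alternative is an infinite-randomness critical point [10], which has three signatures, all governed by a tunneling exponent $\psi>0$:

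- The correlation time obeys $\ln\xi_\tau\sim\xi^\psi$.
- Typical critical correlations decay as $\exp(-r^\psi)$.
- The typical correlation length has the smaller exponent $(1-\psi)\nu$.

Finite samples cannot exclude a slow crossover to this behavior. The rare-region classification [11] argues against it, and a scaling argument for the compressibility gives $z\le d$ [3]. Both arguments are heuristic, and the second presupposes power-law scaling.

Rigorous work has not reached this question, to our knowledge. Klein and Perez [12] proved exponential decay for disordered rotors at weak coupling. Chayes, Chayes, Fisher and Spencer [13] proved $\nu\ge2/d$ for finite-size correlation lengths and for Ising ferromagnets. Recent results on diluted XY models [14] concern classical point disorder.

Here we exclude all three signatures. Our estimates hold in the whole insulating phase and on its boundary. They do not determine the numerical values of the exponents.

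Section II introduces the model, the correlation inequalities and a finite-size criterion. Section III states and proves the results, and we conclude in Sec. IV.

## II. Theory

### A. Diluted rotor model

For a finite set $D\subset\mathbb Z^2$, let

$$H_D=\frac U2\sum_{i\in D}\epsilon_i\hat n_i^2-J\sum_{\langle ij\rangle\subset D}\epsilon_i\epsilon_j\cos(\hat\phi_i-\hat\phi_j).\tag{1}$$

Each site is independently vacant ($\epsilon_i=0$) with probability $p$, and otherwise occupied ($\epsilon_i=1$). We set $U=1$ and take $p$ below the percolation threshold $p_c$. The ground-state correlation function in imaginary time is

$$G_D(x,y;t)=\epsilon_x\epsilon_y\langle0|e^{-i\hat\phi_x}e^{-|t|(H_D-E_0)}e^{i\hat\phi_y}|0\rangle=\int e^{-E|t|}\rho_{xy}(dE).\tag{2}$$

It is zero if $x$ or $y$ lies outside $D$. The measure $\rho_{xy}$ is real, and $|\rho_{xy}|\le(\rho_{xx}+\rho_{yy})/2$ by the Schwarz inequality. We put $\chi_D(x,y)=\int G_D(x,y;t)\,dt$ and drop the subscript in the limit $D\uparrow\mathbb Z^2$.

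Square brackets denote the disorder average. We write

$$g(x,t)=[G(0,x;t)],\quad A(t)=g(0,t),\quad\bar\chi(x)=[\chi(0,x)],\quad\bar\chi=\sum_x\bar\chi(x).$$

The norm $|x|$ is the maximum norm, and $\Lambda_R=\{|x|\le R\}$. We fix a range $0\le p\le p_1<p_c$, $0<J_0\le J\le J_1$. The constants $c,C,K$ depend only on this range and may change from line to line.

### B. Correlation inequalities

By the Trotter formula, $G_D$ is a limit of correlations $\langle\cos(\theta_a-\theta_b)\rangle$ of classical XY ferromagnets. These have time step $\delta\to0$, temporal couplings $1/\delta$ and spatial couplings $J\delta$. Ginibre's inequality [15] therefore shows that $0\le G_D\le1$ and that $G_D$ increases with $D$, $J$ and each $\epsilon_i$. We need three further facts.

First,

$$G_D(x,z;t+s)\ge G_D(x,y;t)\,G_D(y,z;s).\tag{3}$$

To see this, fix the middle spin at angle zero. For the other two spins, $\langle\cos\theta_a\cos\theta_b\rangle\ge\langle\cos\theta_a\rangle\langle\cos\theta_b\rangle$ by Ginibre's inequality. Expanding the weight in spin components gives $\langle\sin\theta_a\sin\theta_b\rangle\ge0$. Adding the two proves (3).

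Second,

$$G_D(x,y;t)\le\min\big\{G_D(x,y;0),\ e^{-|t|/(2|D|)}\big\}.\tag{4}$$

The first bound is the Messager–Miracle-Solé inequality [16] for a reflection in time. For rotors it follows by passing to half-sums and half-differences of mirror angles, after which every term in the expansion of the weight is nonnegative. For the second bound, join all occupied sites by infinitely strong equal-time bonds. This increases $G_D$ and leaves a single rotor with moment of inertia at most $|D|$.

Third, for $x\in B\subset D$,

$$G_D(x,y;t)\le G_B(x,y;t)+\frac J2\sum_{\substack{\langle uv\rangle\\u\in B,\ v\in D\setminus B}}\int ds\,G_B(x,u;s)\,G_D(v,y;t-s).\tag{5}$$

This follows from the Simon–Lieb–Rivasseau inequality [17], which reads as follows. Split the bonds of an XY ferromagnet into an inner and an outer system, whose common sites form a set $S$. For $a$ in the inner and $b$ in the outer system,

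$$\langle\cos(\theta_a-\theta_b)\rangle\le\sum_{c\in S}\langle\cos(\theta_a-\theta_c)\rangle_{\rm in}\langle\cos(\theta_c-\theta_b)\rangle.$$

To obtain (5), let each cut bond $uv$ end at its own copy of $v$. Tie this copy to $v$ by an infinitely strong outer bond, and let $S$ consist of the copies. In the inner system each copy dangles from $u$ and contributes a factor $I_1(J\delta)/I_0(J\delta)\le J\delta/2$. If $y\in B$, add to $S$ a copy of the endpoint, tied to it by an infinitely strong inner bond. This copy produces the first term of (5).

Integrating (4), either directly or after taking the geometric mean of its two bounds, gives

$$\chi_D(x,y)\le4|D|,\qquad\chi_D(x,y)\le8|D|\,G(x,y;0)^{1/2}.\tag{6}$$

Let $\partial B$ be the set of sites of $B$ with a neighbor in $D\setminus B$. If $|D|\le12n^2$ and $n\ge3$, then (5) and (6) give

$$\chi_D(x,y)\le\chi_B(x,y)+n^K\max_{u\in\partial B}\chi_B(x,u).\tag{7}$$

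Thus cutting a sample costs only a power of its size.

By Harris' inequality, increasing functions of the $\epsilon_i$ are positively correlated. Together with (3), this makes $g(re_1,0)$ supermultiplicative in $r$. Hence the average correlation length $\xi\in(0,\infty]$ exists:

$$\frac1\xi=-\lim_{r\to\infty}\frac{\ln g(re_1,0)}r,\qquad g(x,t)\le\min\{e^{-|x|/\xi},A(t)\}.\tag{8}$$

The first bound uses (4) and $g(x,0)^2\le g(2|x|e_1,0)$, which follows from (3) and a lattice reflection. The second follows from (2). In upper bounds on correlations we replace $\xi$ by 2 if $\xi<2$.

### C. Finite-size criterion

For a rectangle $R$, let $Y(R)$ be the maximum of $\chi_R(u,v)$ over $u$ in its first column and $v$ in its last column. Let $D_n$ have $n$ columns and $3n$ rows, and define

$$Y_n=Y(D_n),\qquad F_n=\big[Y_n^{1/\ln n}\big]\qquad(n\ge3).$$

By (6), $Y_n^{1/\ln n}\le12e^2$. The small power turns the factors $n^K$ into constants. The argument below combines Kesten's doubling of rectangles [18] with fractional moments, as used for Anderson localization [19].

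**Lemma.** *There is a constant $q_0>0$ with the following properties.*

*(a) If $[Y_n^s]\le q_0$ for some $n\ge3$ and $0<s\le1/\ln n$, then $\xi\le n$. In particular, $F_n>q_0$ whenever $3\le n<\xi$.*

*(b) $F_n\le q_0/2$ whenever $n\ge C\xi\ln\xi$.*

*Proof.* (a) Cut $D_{2n}$ into a left half $R$ and a right half $R'$. Apply (5) from the left with $B=R$. Bound the remaining factor by (7) from the right with $B=R'$. This gives $Y_{2n}\le n^KY(R)Y(R')$, and the two factors are independent.

The half $R$ is a stack of six $n\times n$ squares. For $x$ in its first column, let $B$ be three consecutive squares that include the square of $x$ and its vertical neighbors. Each $w\in\partial B$ lies in the outer row of an end square $Q$ of $B$, and $x\notin Q$.

Apply (7) first to $B\subset R$, starting from $x$, and then to $Q\subset B$, starting from $w$. This bounds $Y(R)$ by $n^K$ times the largest of ten quantities. Four are horizontal crossings of $n\times3n$ rectangles, and six are vertical crossings of squares. Each is stochastically at most $Y_n$, so

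$$[Y_{2n}^s]\le100\,n^{Ks}[Y_n^s]^2.$$

Put $f_k=[Y_{2^kn}^s]$. Since $s\le1/\ln n$, we have $f_{k+1}\le100e^K2^{kK}f_k^2$. The numbers $u_k=100e^K2^{(k+1)K}f_k$ thus obey $u_{k+1}\le u_k^2$. Choose $q_0$ so that $f_0\le q_0$ implies $u_0\le1/e$. Then $f_k\le e^{-2^k}$.

Now let $m=2^kn$ and $|x|=m+1$. Equation (5) with $B=\Lambda_m$, together with $G\le1$, gives

$$G(0,x;0)\le Cm\max_{|u|=m}\chi_{\Lambda_m}(0,u).$$

For $u$ on the right side of $\Lambda_m$, apply (7) from $u$ with $B=\{1,\dots,m\}\times\{-m,\dots,m\}$. Treat the other sides in the same way. Then $G(0,x;0)$ is at most $m^K$ times the largest of four crossings, each stochastically at most $Y_m$. Since $G\le G^s$, we obtain $g(x,0)\le4m^Ke^{-m/n}$. Letting $k\to\infty$ gives $\xi\le n$.

(b) Equations (6) and (8) give $[Y_n]\le216\,n^4e^{-(n-1)/(2\xi)}$. By Jensen's inequality, $F_n\le[Y_n]^{1/\ln n}$, and the claim follows. ∎

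## III. Critical behavior

### A. Overview

The *insulating phase* $\mathcal I$ is the set of $(p,J)$ with $\bar\chi<\infty$. A *critical point* is a boundary point of $\mathcal I$ with $p<p_c$.

**Theorem 1 (location of the transition).** *We have $\bar\chi<\infty$ if and only if $\xi<\infty$. The set $\mathcal I$ is open, and both $\xi$ and $\bar\chi$ diverge on every approach to a critical point from within $\mathcal I$. If $(p^*,J)$ is critical and $p^*>0$, then as $p\downarrow p^*$ at fixed $J$,*

$$\xi\ln\xi\ge\frac{c(p^*)}{p-p^*}.\tag{9}$$

We define the correlation time as the time at which the autocorrelation function stops being a power law:

$$\xi_\tau=\sup\{t\ge1:A(t)\ge t^{-\kappa}\}.$$

Here $\kappa$ is any fixed number with $\kappa\ge K_0$, where $K_0$ is the constant in the next theorem. We also consider second-moment lengths like those used in simulations:

$$\ell_s^2=\frac1{\bar\chi}\sum_x|x|^2\bar\chi(x),\qquad\ell_\tau^2=\frac1{\bar\chi}\sum_x\int t^2g(x,t)\,dt.$$

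**Theorem 2 (dynamical scaling).** *There are constants $K_0$ and $t_0$ such that*

$$A(t)\le C\xi t\,\exp\!\big(-\tfrac1{72}(t/\xi^2)^{1/3}\big)\qquad(t\ge1),\tag{10}$$

$$A(t)\ge t^{-K_0}\qquad\big(t_0\le t\le c\,\xi/\sqrt{\ln\xi}\,\big).\tag{11}$$

*At a critical point, (11) holds for all $t\ge t_0$. Consequently, for large finite $\xi$,*

$$c\,\xi/\sqrt{\ln\xi}\ \le\ \xi_\tau\ \le\ C_\kappa\,\xi^2\ln^3\xi.\tag{12}$$

*Moreover, $\ell_s$ diverges at every critical point, and $\ell_\tau\le C\ell_s^{13}$ for large $\xi$.*

Let $\mathcal C$ be the infinite occupied cluster. The typical correlation length is defined by the almost sure limit

$$\frac1{\xi_{\rm typ}}=-\lim_{r\to\infty}\frac{\ln G(0,re_1;0)}r,$$

taken along those $r$ for which both sites lie in $\mathcal C$. Its existence is shown in Sec. III D.

**Theorem 3 (typical correlations).** *We have $\xi_{\rm typ}<\infty$ if and only if $\xi<\infty$. For large finite $\xi$,*

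$$\xi\,e^{-C\sqrt{\ln\xi}}\le\xi_{\rm typ}\le\xi.\tag{13}$$

*At a critical point, almost surely on the event $0\in\mathcal C$, all but finitely many $y\in\mathcal C$ satisfy*

$$-\ln G(0,y;0)\le e^{C\sqrt{\ln|y|}}.\tag{14}$$

The right side of (14) grows more slowly than any power of $|y|$, so $\psi=0$. Whenever the exponents exist, the theorems also give $1\le z\le2$ and $\nu_{\rm typ}=\nu$, with $\nu\ge1$ for tuning by dilution.

### B. Susceptibility and correlation length

We first prove Theorem 1. Let $\sigma(r)=\sum_{x:\,x_1=r}\bar\chi(x)$. For large $r$, put $m=\lceil2\ln r\rceil$ and $n=m(r+1)$, so that $m\ge\ln n$.

Cut $D_n$ into $m$ slices of $r+1$ columns each. Let $W_j$ be the sum of the infinite-volume $\chi(u,v)$ over $u$ in the first column and $v$ in the last column of slice $j$. Then $[W_j]\le3n\sigma(r)$.

Apply (5) successively for $j=1,\dots,m-1$, with $B$ the union of the first $j$ slices. This yields

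$$Y_n\le(J/2)^{m-1}W_1\cdots W_m.$$

The $W_j$ are dependent, but their geometric mean is at most their arithmetic mean. Hence $[Y_n^{1/m}]\le Cn\sigma(r)$. Part (a) of the Lemma now implies

$$\sigma(r)\ge\frac c{r\ln r}\qquad(r_0\le r\le c\,\xi/\ln\xi),\tag{15}$$

for a constant $r_0$. If $\xi=\infty$, this holds for all $r\ge r_0$.

The series $\sum1/(r\ln r)$ diverges. Thus $\xi=\infty$ forces $\bar\chi=\infty$, and $\xi\to\infty$ forces $\bar\chi\to\infty$. Conversely, if $\xi<\infty$, then $\bar\chi<\infty$ by (8) and (10). The proof of (10) below uses only Sec. II B.

For fixed $n$, $F_n$ is continuous in $(p,J)$. At a point of $\mathcal I$, some $F_n$ is at most $q_0/2$. Hence $\xi\le n$ nearby, and $\mathcal I$ is open. Suppose $\xi$ stayed bounded along a sequence in $\mathcal I$ tending to a critical point. Then one fixed $F_n$ would be at most $q_0/2$ at the limit. The limit would lie in $\mathcal I$, which contradicts openness.

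For (9) we use the derivative estimate of Ref. [13]. The quantity $F_n$ is the average of a bounded function of $3n^2$ independent variables, so

$$\Big|\frac{\partial F_n}{\partial p}\Big|=\frac{\big|{\rm Cov}\big(Y_n^{1/\ln n},\sum_i\epsilon_i\big)\big|}{p(1-p)}\le\frac{Cn}{\sqrt{p(1-p)}}.$$

If $\xi(p)<\infty$, take $n=\lceil C\xi\ln\xi\rceil$. Then $F_n(p)\le q_0/2$ while $F_n(p^*)>q_0$, which proves (9). ∎

### C. Dynamical scaling

We now prove Theorem 2.

*Upper bound.* Use (5) with $x=y=0$ and $B=\Lambda_R$, and bound its last factor by 1. Equations (4), (6) and (8) give

$$A(t)\le e^{-t/(18R^2)}+CR^3e^{-R/(2\xi)}.$$

The choice $R=\lceil(\xi t)^{1/3}\rceil$ yields (10), and with it the upper bound in (12).

*Lower bound.* We use the Gaussian filter of Hastings and Koma [20], but without assuming a gap. Let $x,y$ be occupied sites of a finite set $D$, at distance $r\ge1$. By (2) and the symmetry $\phi\to-\phi$, the real-time commutator is

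$$\langle0|\,e^{-i\hat\phi_x}(s)\,e^{i\hat\phi_y}-e^{i\hat\phi_y}e^{-i\hat\phi_x}(s)\,|0\rangle=-2iS(s),\qquad S(s)=\int\sin(Es)\,\rho_{xy}(dE).$$

The Lieb–Robinson bound for bounded interactions with unbounded on-site terms [21] gives

$$|S(s)|\le\min\{1,\ Ce^{-r}(e^{v_0s}-1)\}\qquad(s\ge0),$$

where $v_0$ depends only on $J_1$. We insert into (2) the identity

$$1={\rm erfc}\Big(\frac{E\tau}{\sqrt2}\Big)+\frac2\pi\int_0^\infty\sin(Es)\,e^{-s^2/2\tau^2}\frac{ds}s.$$

For the first term, ${\rm erfc}(E\tau/\sqrt2)\le e^{-E^2\tau^2/2}\le2e^{-E\tau}$. For the second, split the integral at $s=r/(2v_0)$ and use the two bounds on $S$. Now let $D\uparrow\mathbb Z^2$ and average. For $|x|=r\ge2v_0\tau$,

$$g(x,0)\le2A(\tau)+Ce^{-r/2}+e^{-r^2/(8v_0^2\tau^2)}.\tag{16}$$

If $3\le n<\xi$, Jensen's inequality and the Lemma give $[Y_n]\ge F_n^{\ln n}\ge n^{\ln q_0}$. By (6), some $x$ with $|x|\ge n-1$ then has $g(x,0)\ge n^{-K}$.

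Take $n=\lceil C_1\tau\sqrt{\ln\tau}\rceil$ with a large constant $C_1$. For $\tau\ge t_0$, the last two terms of (16) sum to at most $n^{-K}/2$. Hence $A(\tau)\ge n^{-K}/4$ as long as $n<\xi$. This proves (11) and the lower bound in (12).

*Second moments.* Equations (8) and (10) give $\sum_xg(x,t)\le C\xi^2A(t)^{1/2}$. Times beyond $C\xi^2\ln^3\xi$ therefore contribute a bounded amount to $\bar\chi\ell_\tau^2$. Since $\bar\chi\ge4(1-p)$, we obtain $\ell_\tau\le C\xi^2\ln^3\xi$. Equation (15) gives $\bar\chi\ell_s^2\ge c\xi^2/\ln^3\xi$.

It remains to bound $\bar\chi$ in terms of $\ell=\max(\ell_s,1)$. Chebyshev's inequality and $\bar\chi(x)\le\bar\chi(0)$ give $\bar\chi\le C\ell^2\bar\chi(0)$. Equations (5) and (6) give

$$\bar\chi(0)\le CR^2\Big(1+\sum_{|v|=R+1}\bar\chi(v)\Big).$$

For each integer $L\ge1$, there is an $R$ with $L\le R<2L$ for which the last sum is at most $\bar\chi\ell^2/L^3$. Therefore

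$$\bar\chi\le C\ell^2\big(L^2+\bar\chi\ell^2/L\big).$$

Choosing $L=\lceil2C\ell^4\rceil$ yields $\bar\chi\le C\ell^{10}$. Thus $\xi^2/\ln^3\xi\le C\ell^{12}$, which implies both remaining claims. ∎

### D. Typical correlations

To prove Theorem 3, we treat $-\ln G$ as a random distance.

*Step 1: the distance.* Call two sites $*$-neighbors if their distance is 1 in the maximum norm. For $p<p_c$, every site is surrounded by circuits of $\mathcal C$, and the sizes of the $*$-clusters of vacancies have an exponential tail [18,22].

A *hole* is a $*$-connected component of the complement of $\mathcal C$. It is finite and has a connected complement, so its boundary is a single closed contour. Let $V$ be the number of its sites that have a nearest neighbor in $\mathcal C$. Following the contour shows two things:

- These $V$ sites are vacant and $*$-connected.
- The sites of $\mathcal C$ adjacent to the hole lie on a closed occupied walk of at most $8V$ steps.

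Put $V(x)=V$ inside the hole and $V(x)=0$ on $\mathcal C$. The $V(x)$ vacancies lie within distance $V(x)$ of $x$, so

$$P(V(x)>\lambda)\le Ce^{-c\lambda}.\tag{17}$$

For $x\in\mathcal C$, let $x^*=x$. For $x$ in a hole, let $x^*$ be the lexicographically first site of $\mathcal C$ adjacent to that hole. Then $|x^*-x|\le V(x)+1$. Define

$$d(x,y)=-\ln G(x^*,y^*;0).$$

By (3), $d$ obeys the triangle inequality. Also $d(x,y)\le-\ln G(x,y;0)$, with equality on $\mathcal C$. Indeed, two sites of the same finite cluster lie in one hole and have $d=0$.

Let $e^{-c_0}$ be the equal-time correlation of an isolated pair of rotors with coupling $J_0$. For nearest neighbors $x,y$,

$$d(x,y)\le c_0\big(1+8V(x)+8V(y)\big).\tag{18}$$

Hence $[d(x,y)^2]\le C|x-y|^2$ for all $x,y$. The subadditive ergodic theorem [23] now shows that $\xi_{\rm typ}$ exists and that

$$1/\xi_{\rm typ}=\inf_N\,[d(0,Ne_1)]/N.\tag{19}$$

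Equation (8), Markov's inequality and the Borel–Cantelli lemma give $G(0,re_1;0)\le r^2e^{-r/\xi}$ for all large $r$. Therefore $\xi_{\rm typ}\le\xi$.

*Step 2: cheap crossings are very likely.* Let $3\le n<\xi$. We have $F_n>q_0$, and $Y_n^{1/\ln n}$ is bounded. So there are constants $K_1$ and $q_1>0$ such that the decreasing event

$$\mathcal B=\{Y_n<n^{-K_1}\}$$

has probability at most $1-q_1$. We show that a costly crossing makes $\mathcal B$ occur many times disjointly. Counting disjoint barriers in this way is familiar from critical first-passage percolation [24].

Suppose that $V\le\lambda$ on $D_n$. Let $h(x)$ be the $d$-distance from $x$ to the first column. By (18), $h$ changes by at most $b=c_0(1+16\lambda)$ across a bond. Put $a=2b+K_2\ln n$, where $K_2$ is chosen below.

Suppose further that $h>ka$ on the last column. Consider the disjoint bands

$$S_j=\{x\in D_n:\ ja<h(x)\le(j+1)a\},\qquad j=0,\dots,k-1.$$

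Fix these sets, and take any disorder configuration that agrees with the given one on $S_j$. In that configuration, apply (7) from the first column with $B=\{h\le(j+1)a\}$. Every $v\in\partial B$ lies in $S_j$ and has $h(v)>(j+1)a-b$. Apply (7) again inside $B$, starting from $v$, with the subset $S_j$. The result is

$$Y_n\le n^K\max\chi_{S_j}(u,v),$$

where the maximum runs over $u,v\in S_j$ with $h(u)\le ja+b$ and $h(v)>(j+1)a-b$.

The right side depends only on the disorder in $S_j$, so we may evaluate it in the original configuration. There $d(u,v)\ge K_2\ln n$, and (6) gives $\chi_{S_j}(u,v)\le24\,n^{2-K_2/2}$. For a large constant $K_2$, it follows that $Y_n<n^{-K_1}$.

Thus each of the $k$ disjoint bands forces $\mathcal B$ on its own. By the van den Berg–Kesten inequality [25], this has probability at most $(1-q_1)^k$. Combining with (17), we find that outside an event of probability

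$$\delta_n=(1-q_1)^k+Cn^2e^{-c\lambda},\tag{20}$$

we have $V\le\lambda$ on $D_n$, and some $u$ in the first column and $v$ in the last column satisfy $d(u,v)\le ka$.

*Step 3: locating the endpoints.* Fix a large integer $N<\xi$, and put

$$M=\lceil e^{\sqrt{\ln N}}\rceil,\qquad k=\lambda=\lceil C_2M^2\ln N\rceil,$$

with a large constant $C_2$. For $M^4\le n\le N$ we have $ka\le M^5$ and $\lambda+1\le n/M$.

Let $\mathcal A(z,z')$ be the increasing event that $G(u,v;0)\ge e^{-M^5}$ for some $u$ within $2n/M$ of $z$ and some $v$ within $2n/M$ of $z'$. On each of the two end columns of $D_n$, mark at most $3M$ sites so that the whole column is within distance $n/M$ of the marks. By Step 2, applied to $u^*$ and $v^*$, one of the at most $9M^2$ events $\mathcal A$ between marks occurs with probability at least $1-\delta_n$.

By Harris' inequality, the probability that they all fail is at least the product of their failure probabilities. So one fixed event fails with probability at most

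$$\delta_n^{1/(9M^2)}\le N^{-10}.$$

Its displacement is $z'-z=(n-1,\zeta_n)$ with $|\zeta_n|\le3n$. The same bound holds for all its translates, rotations and reflections.

Outside an event of probability $N^{-2}$, the following therefore hold together:

- All these images with $M^4\le n\le N$ and $z\in\Lambda_{10N}$ occur.
- $V\le C\ln N$ on $\Lambda_{11N}$.

We work on this event.

*Step 4: iteration.* Let $|x-y|\le r$ with $M^5\le r\le N$. The displacements $(n-1,\zeta_n)$ and $(n-1,-\zeta_n)$ add up to $(2n-2,0)$. Two such moves match the first coordinate of $y-x$ to within 1, and two rotated moves match the second. We omit the moves for a coordinate whose difference is below $2M^4$.

This joins $x$ to $y$ by at most four crossings and at most five gaps. Each crossing has $d$-length at most $M^5$. Each gap has ordinary length at most $4r/M+2M^4\le6r/M$. All points involved lie within $5r$ of $x$.

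Put $r_i=(6/M)^iN$ and $L_i=5\sum_{j<i}r_j\le10N$. Let $\Theta_i$ be the maximum of $d(x,y)$ over $x\in\Lambda_{L_i}$ and $|x-y|\le r_i$. The construction shows that

$$\Theta_i\le4M^5+5\Theta_{i+1}\qquad\text{whenever }r_i\ge M^5.$$

After at most $2\sqrt{\ln N}$ steps we reach $r_i<M^5$, where (18) gives $\Theta_i\le M^6$. Hence $\Theta_0\le5^{2\sqrt{\ln N}}(M^6+M^5)$. We have proved, for all large $N<\xi$, that

$$P\Big(\max_{|y|\le N}d(0,y)>e^{C\sqrt{\ln N}}\Big)\le N^{-2}.\tag{21}$$

The second-moment bound of Step 1 and the Schwarz inequality now give $[d(0,Ne_1)]\le e^{C\sqrt{\ln N}}+C$. If $\xi<\infty$, inserting $N=\lceil\xi\rceil-1$ into (19) proves (13). If $\xi=\infty$, letting $N\to\infty$ gives $\xi_{\rm typ}=\infty$, and (14) follows from (21) by the Borel–Cantelli lemma. ∎

## IV. Conclusions

We have proved that the insulating phase of the diluted rotor model ends at a single boundary, whether it is defined by the average susceptibility, the average correlations or the typical correlations. None of the three signatures of infinite randomness occurs there. The conventional character of the transition, inferred in Ref. [4] from finite samples, thus holds on all length scales. Table I compares our bounds with the earlier estimates.

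| Source | $z$ | $\nu$ |
|---|---|---|
| Ref. [4], Monte Carlo | 1.52(3) | 1.16(5) |
| Ref. [5], Monte Carlo | 1.5(2) | |
| Ref. [6], strong-disorder renormalization | 1.31(7) | 1.09(4) |
| Ref. [7], Monte Carlo | fixed at 1 | 0.96(6) |
| Ref. [9], large-$N$ expansion | 1.54 | 1 |
| This work, proved | $1\le z\le2$ | $\nu_{\rm typ}=\nu\ge1$ |

*Table I. Critical exponents of the generic transition. The bound $\nu\ge1$ refers to tuning by dilution.*

The proofs identify the mechanism behind class A of the rare-region classification [11]. Because of the continuous symmetry, the response time of a region is at most proportional to its volume, Eq. (4). Cutting a sample therefore costs only a power of its size. For Ising spins the response time can be exponential in the volume, and the argument fails. The condition $p<p_c$ is needed for the tail bound (17).

Theorems 1 and 3 and the upper bounds of Theorem 2 use only Sec. II B and the positivity of the transfer matrix. They therefore also hold, with different constants, for the classical XY model with columnar defects simulated in Ref. [4]. That model has a critical point for every $p<p_c$: an infinite occupied path, extended in time, carries a planar XY model, whose susceptibility is infinite at low temperature [26].

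Several questions remain open. We have not proved that the exponents exist or that they are independent of the dilution, and we have not narrowed their numerical error bars. The endpoints $z=1$ and $z=2$ are not excluded. We have not located the phase boundary of the quantum model (1). Nor have we shown that long-range order begins immediately beyond it, although Theorem 3 rules out any intervening phase with exponential decay.

For experiments, activated scaling in a particle-hole symmetric rotor array would point to an ingredient absent from (1), such as dissipation.
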